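\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\tuple}[1]{\vec{#1}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\DD}{\mathcal D}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\fld}{\mathrm{Fld}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\con}[1]{{=}(#1)}
\newcommand{\ncon}[1]{{\neq}(#1)}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theo}{Theorem}[section]
\newdefinition{defin}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newproof{proof}{Proof}
\journal{arXiv}

\begin{document}
\begin{frontmatter}
\title{Which Dependencies Capture Existential Second Order Logic?\\
\large On the logics generated by universal and additive dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
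Galliani proved that inclusion and exclusion atoms define all existential
second order properties of nonempty teams. We determine exactly which
families of dependencies do the same, among those whose members are
universally axiomatized or respect disjoint unions, and we show that two
occurrences of atoms then always suffice. For independence logic, one pure
independence atom and one universal quantifier suffice. Furthermore,
universal dependencies generate exactly ten logics, and the logic generated
by finitely many given axioms can be computed. In particular, it is decidable
whether a finite set of full tuple generating and equality generating
dependencies has the expressive power of independence logic.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Once a few primitive notions are known to express everything in some domain,
it is natural to ask which other primitives would have served as well. For
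propositional connectives the answer is Post's criterion \cite{post}: a set of
connectives is complete unless it lies in one of five maximal classes. This
paper gives an answer of the same form for dependencies in \emph{team
semantics} \cite{hodges,vaananen}, where formulas are evaluated on sets of
assignments and a constraint on relations can be used as an atomic formula.

The basic completeness result in this setting is due to Galliani \cite{g12}.
First order logic with \emph{inclusion} and \emph{exclusion} atoms (I/E logic)
defines exactly the $\Sigma^1_1$ properties of nonempty teams, and so does the
independence logic of Gr\"adel and V\"a\"an\"anen \cite{gradel}. Several
refinements are known. Pure independence atoms can replace conditional ones
\cite{gv}. For sentences, two universal quantifiers suffice with pure
independence atoms, and one suffices if inclusion atoms are also available
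\cite{ghk}; see also \cite{hannula}. R\"onnholm \cite{ronnholm} matched the
arity of inclusion and exclusion atoms with the arity of second order
variables. These results concern particular atoms, and they do not bound the
number of their occurrences. General classes of dependencies have mostly been
studied at the other end of the scale, where one asks which of them leave all
sentences first order \cite{g15,g16,g19,g25}.

We consider two classes. \emph{Universal} dependencies are those axiomatized by
a universal sentence, such as functional dependence, exclusion and
independence. \emph{Additive} dependencies are those which hold in a disjoint
union precisely when they hold in all its parts, such as inclusion; they need
not be definable in any logic. Our main result, Theorem \ref{theo:main}, is a
necessary and sufficient condition for a family of dependencies of these two
kinds to define all $\Sigma^1_1$ properties of nonempty teams. When the
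condition holds, every such property has a definition with just two
occurrences of atoms. For additive dependencies the condition is simply that,
over finite relations, some member is not downwards closed and some member is
not closed under unions. Galliani's theorem is the instance in which these
members are inclusion and exclusion.

For universal dependencies we obtain the whole picture: they generate exactly
ten logics (Theorem \ref{theo:ten}). Two of the nine incomplete ones are
maximal, namely inclusion logic with constancy atoms and dependence logic with
inconstancy atoms.

Section \ref{sect:team} recalls the background. Section \ref{sect:lower}
isolates two configurations, \emph{demands} and \emph{conflicts}, from which
inclusion and exclusion atoms can be recovered, and Section \ref{sect:upper}
describes the dependencies which lack them. In Section \ref{sect:defin} we show
that one pure independence atom and one universal quantifier define any
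$\Sigma^1_1$ property, which improves on the bound of \cite{ghk}, and we deduce
the main theorem. Our translations increase arities, so they do not subsume the
results of \cite{ronnholm}. The last section turns to database dependencies, to
decidability, and to the limits of the classification.

\section{Team semantics and dependencies}
\label{sect:team}
In this section we fix our conventions, introduce the logics which will occur
in the classification, and tell them apart.

\subsection{Inclusion/exclusion logic}
Models have at least two elements. A \emph{team} $X$ is a set of assignments
with a common domain, and $X(\tuple t)$ is the set of values of the tuple of
terms $\tuple t$ in $X$. Formulas are in negation normal form; inside first
order formulas, $\lnot$ and $\rightarrow$ are the usual abbreviations. We use
the \emph{lax} semantics of \cite{g12}:
\begin{description}
\item[TS-lit:] a first order literal holds in $X$ iff all $s\in X$ satisfy it;
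\item[TS-$\wedge$:] $M\models_X\phi\wedge\psi$ iff $M\models_X\phi$ and
$M\models_X\psi$;
\item[TS-$\vee$:] $M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ with
$M\models_Y\phi$ and $M\models_Z\psi$;
\item[TS-$\exists$:] $M\models_X\exists x\phi$ iff $\phi$ holds in
$\{s[m/x]:s\in X,\ m\in H(s)\}$ for some choice of nonempty sets
$H(s)\subseteq\dom(M)$;
\item[TS-$\forall$:] $M\models_X\forall x\phi$ iff $\phi$ holds in
$\{s[m/x]:s\in X,\ m\in\dom(M)\}$.
\end{description}
A first order formula holds in a team if and only if it holds in each of its
assignments. The \emph{inclusion} atom $\tuple t_1\subseteq\tuple t_2$ states
that $X(\tuple t_1)\subseteq X(\tuple t_2)$, the \emph{exclusion} atom
$\tuple t_1\mid\tuple t_2$ that $X(\tuple t_1)\cap X(\tuple t_2)=\emptyset$,
and the \emph{pure independence} atom $\tuple t_1\perp\tuple t_2$ that
$X(\tuple t_1\tuple t_2)=X(\tuple t_1)\times X(\tuple t_2)$.

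Let $\Phi(A)$ be a $\Sigma^1_1$ sentence over any signature, with an additional
relation symbol $A$. A formula $\phi(\tuple v)$ \emph{defines} $\Phi$ if
\[
M\models_X\phi\ \Leftrightarrow\ M\models\Phi(X(\tuple v))
\]
for all suitable $M$ and all nonempty $X$. A logic is \emph{complete} if it
defines every such $\Phi$.

\begin{theo}[\cite{g12}]
\label{theo:galliani}
I/E logic is complete, and each of its formulas defines a $\Sigma^1_1$
sentence. It is equivalent to independence logic.
\end{theo}

\begin{theo}[\cite{kv,g12}]
\label{theo:kv}
If $A$ occurs only negatively in $\Phi(A)$, then $\Phi$ is definable in
dependence logic. Dependence logic is equivalent to first order logic with
exclusion atoms.
\end{theo}

\subsection{Universal and additive dependencies}
Let $R$ be a $k$-ary relation, $k\geq1$. Its \emph{field} $\fld(R)$ is the set
of the entries of its tuples. We write $R\res B$ for the \emph{restriction}
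$R\cap B^k$, and $j\cdot R$ for a union of $j$ copies of $R$ with pairwise
disjoint fields. For a function $g$ with domain $B$, we let
$g^*R=\{\tuple b\in B^k:g(\tuple b)\in R\}$.

The following is a domain independent version of Kuusisto's generalized atoms
\cite{kuusisto}.

\begin{defin}[Dependencies]
A $k$-ary \emph{dependency} is a class $D$ of $k$-ary relations which contains
$\emptyset$ and is closed under injective renamings of the field. For tuples of
terms $\tuple t_1,\ldots,\tuple t_k$ of a common length $\ell\geq1$,
\begin{description}
\item[TS-$D$:] $M\models_X D(\tuple t_1,\ldots,\tuple t_k)$ iff the relation
$\{(\tuple t_1\langle s\rangle,\ldots,\tuple t_k\langle s\rangle):s\in X\}$
on $\dom(M)^\ell$ belongs to $D$.
\end{description}
$\FO(\DD)$ is first order logic with these atoms for all $D\in\DD$.
\end{defin}

Thus inclusion is a single binary dependency which can be applied to tuples of
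any length.\footnote{Some such convention is needed, since atoms of bounded
total arity never give a complete logic \cite{hlv}.} The usual inductions
\cite{vaananen,g12} show that formulas of $\FO(\DD)$ hold in the empty team and
depend only on their free variables, and that they are downwards closed, or
closed under unions, whenever their atoms are. Closure under unions always
refers to binary unions. We compare logics, by $\leq$ and $\equiv$, with
respect to all formulas.

\begin{defin}[Universal and additive dependencies]
$D$ is \emph{universal} if there is an $r\geq1$ such that, for all $R$,
\begin{equation}
\label{eq:univ}
R\in D\ \Leftrightarrow\ R\res B\in D\text{ for all $B$ with }|B|\leq r.
\end{equation}
$D$ is \emph{additive} if a union of arbitrarily many relations with pairwise
disjoint fields belongs to $D$ exactly when all of them do.
\end{defin}

If membership of a nonempty $R$ in $D$ is given by a universal sentence with
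$q$ variables, evaluated in $(\fld(R),R)$, then \eqref{eq:univ} holds with
$r=kq$: take a counterexample to the sentence and, for each of its elements, a
tuple of $R$ containing it. Conversely, the right side of \eqref{eq:univ} is
expressed by a universal sentence, which may be evaluated in any set containing
the field. For universal $D$, the letter $r$ always denotes such a bound, and
we will often use that $g^*R\in D$ whenever $R\in D$ and $g$ is injective.

\subsection{Twelve logics}
We need three more atoms. The \emph{constancy} atom $\con{\tuple t}$ states
that $|X(\tuple t)|\leq1$, and the \emph{inconstancy} atom $\ncon{\tuple t}$
that $|X(\tuple t)|\neq1$. The atom $\Bool(\tuple t_1,\tuple t_2)$ states that
$\tuple t_1=\tuple t_2$ holds for all assignments of the team or for none.

\begin{defin}
$L(e,i)$ is first order logic extended with nothing, $\Bool$, constancy or
exclusion for $e=0,1,2,3$ respectively, and with nothing, inconstancy or
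inclusion for $i=0,1,2$ respectively.
\end{defin}

The Boolean disjunction $\phi\sqcup\psi$, which holds in a team when $\phi$ or
$\psi$ does, is expressed by
$\exists ab(\Bool(a,b)\wedge((a=b\wedge\phi)\vee(a\neq b\wedge\psi)))$, and
also by the same formula with $\con{ab}$ in place of $\Bool(a,b)$. Moreover,
\begin{align*}
\Bool(\tuple t_1,\tuple t_2)&\equiv
 (\tuple t_1=\tuple t_2)\sqcup(\tuple t_1\neq\tuple t_2),\\
\con{\tuple t}&\equiv\forall\tuple z(\tuple z=\tuple t\vee\tuple z\mid\tuple t),\\
\ncon{\tuple t}&\equiv
 \exists\tuple z(\tuple z\subseteq\tuple t\wedge\tuple z\neq\tuple t),
\end{align*}
so $L(e,i)$ grows with both parameters. For first order $\chi$, let
$\Diamond\chi$ state that the team is empty or has an assignment satisfying
$\chi$. Given constancy, this operator and inconstancy define each other:
\begin{equation}
\label{eq:diamond}
\begin{split}
\Diamond\chi&\equiv\exists ab(\con a\wedge\ncon b\wedge(a=b\vee\chi)),\\
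\ncon{\tuple t}&\equiv\exists\tuple z(\con{\tuple z}\wedge
\Diamond(\tuple t=\tuple z)\wedge\Diamond(\tuple t\neq\tuple z)).
\end{split}
\end{equation}

The next two lemmas adapt known arguments. The first is a variant of the
boundedness argument of \cite{g15,g16}. The second combines the extraction of
constancy atoms from \cite{g12} with a count in the style of \cite{hlv}.

\begin{lemma}
\label{lemma:small}
Suppose that $\phi$ has $c$ occurrences of inconstancy atoms and that its other
atoms are downwards closed over $M$. If $M\models_X\phi$, there is an
$X_0\subseteq X$ with $|X_0|\leq2c$ such that $M\models_Y\phi$ whenever
$X_0\subseteq Y\subseteq X$.
\end{lemma}
\begin{proof}
By induction on $\phi$. An inconstancy atom needs at most two assignments, and
the other atoms need none. For a conjunction or a disjunction take the union of
the two sets; a splitting $X=X_1\cup X_2$ induces the splitting
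$Y=(Y\cap X_1)\cup(Y\cap X_2)$. For a quantifier, take one preimage in $X$ of
each assignment selected in the quantified team, and restrict the choice of
values to $Y$.
\end{proof}

\begin{lemma}
\label{lemma:few}
Suppose that $\phi$ has $c$ occurrences of constancy atoms of single terms and
$c'$ occurrences of $\Bool$, and that its other atoms are closed under unions
over $M$. Then the teams with a given domain which satisfy $\phi$ in $M$ form a
union of at most $|\dom(M)|^c2^{c'}$ families closed under unions.
\end{lemma}
\begin{proof}
Replace each $\con t$ by $t=m$ for some element $m$, and each
$\Bool(\tuple t_1,\tuple t_2)$ by $\tuple t_1=\tuple t_2$ or by
$\tuple t_1\neq\tuple t_2$. In a verification of $\phi$ each occurrence of an
atom is evaluated on one team. Hence a team satisfies $\phi$ if and only if it
satisfies one of the resulting formulas, and these are closed under unions.
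\end{proof}

\begin{coro}
\label{coro:sep}
\begin{enumerate}
\item Over finite models, $x\subseteq y$ is not definable from inconstancy and
atoms which are downwards closed over finite models.
\item Over finite models, $x\mid y$ is not definable from constancy and atoms
which are closed under unions over finite models.
\item $L(e,i)\leq L(e',i')$ if and only if $e\leq e'$ and $i\leq i'$.
\end{enumerate}
\end{coro}
\begin{proof}
Take the domain $\mathbb Z_n$ with $n$ large. The team $\{(j,j+1):j\in\mathbb
Z_n\}$ satisfies $x\subseteq y$ and no nonempty proper subteam does, so Lemma
\ref{lemma:small} gives the first claim. The $2^n-2$ nonempty teams
$B\times(\mathbb Z_n\setminus B)$ satisfy $x\mid y$ and no union of two of them
does. Since constancy of a tuple is constancy of its terms, Lemma
\ref{lemma:few} gives the second claim. The same lemma, applied to the $n$
singleton teams, shows that $\con x$ is not definable in $L(1,2)$. Finally,
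$\Bool$ is not definable in $L(0,2)$ by closure under unions, and inconstancy
is not definable in $L(3,0)$ by downwards closure.
\end{proof}

\section{Recovering inclusion and exclusion}
\label{sect:lower}
An inclusion or exclusion atom imposes one condition for each tuple of
elements. To simulate it, we need a failure of downwards closure, or of closure
under unions, which can be repeated at many places independently.

\subsection{Demands and conflicts}
\begin{defin}[Patterns]
Let $C$ and $P$ be disjoint finite sets. A \emph{pattern over $(C,P)$} is a
$k$-ary relation $F$ on $C\cup P$, and $C$ is its \emph{core}. An
\emph{occurrence} of $F$ in $R$ is an injection $g$ with domain $C\cup P$ which
fixes $C$ pointwise and satisfies $g^*R=F$; its values need not lie in
$\fld(R)$. The set $g[P]$ is its \emph{petal}. We say that $F$ \emph{recurs} in
$R$ if it has an infinite sequence of occurrences with pairwise disjoint
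petals.
\end{defin}

A pattern occurring in $R$ agrees with $R$ on $C$. The relation $R\res C$,
viewed as a pattern over $(C,P)$, always recurs in $R$, because petals can be
chosen outside the field.

\begin{defin}[Demands and conflicts]
Let $D$ be universal.
\begin{itemize}
\item A \emph{demand} consists of an $R\in D$ and patterns $F\subseteq G$ over
some $(C,P)$ such that $G$ recurs in $R$, $F\res C=G\res C$ and $F\notin D$.
\item A \emph{conflict} consists of an $R\in D$ and patterns $F_1,\ldots,F_h$
over some $(C,P)$, all recurring in $R$, with $F_1\cup\dots\cup F_h\notin D$.
\end{itemize}
A dependency $D$ is \emph{demanding} if it is universal and has a demand, or it
is additive and there are finite $F\subseteq G$ with $G\in D$ and $F\notin D$.
It is \emph{conflicting} if it is universal and has a conflict, or it is
additive and there are finite $F,G\in D$ with $F\cup G\notin D$.
\end{defin}

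\begin{lemma}
\label{lemma:realize}
Let $D$ be universal, and let $(F_j)_{j\in J}$ be patterns over $(C,P)$ which
recur in $R\in D$. There is a $W\in D$ on $C\cup(J\times P)$ whose restriction
to $C\cup(\{j\}\times P)$ is the natural copy of $F_j$, for every $j\in J$.
\end{lemma}
\begin{proof}
If $J$ is finite, choose occurrences of the $F_j$ with pairwise disjoint
petals, combine them into one injection $g$, and take $g^*R$. The general case
follows by propositional compactness, with one variable for each tuple: by
\eqref{eq:univ}, the requirements on $W$ form a set of conditions each of which
involves finitely many tuples.
\end{proof}

\begin{lemma}
\label{lemma:enlarge}
Let $F$ over $(C,P)$ recur in $R$, let $C'\supseteq C$ be finite, and let $P'$
be a union of disjoint copies $P_1,\ldots,P_N$ of $P$, disjoint from $C'$. Then
some pattern $F'$ over $(C',P')$ recurs in $R$ and restricts to the copy of $F$
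on each $C\cup P_j$.
\end{lemma}
\begin{proof}
From a sequence witnessing recurrence, discard the finitely many occurrences
whose petals meet $C'$, and group the others into blocks of $N$. Each block is
an occurrence of a pattern over $(C',P')$, and one of these finitely many
patterns arises infinitely often.
\end{proof}

\begin{lemma}
\label{lemma:two}
A universal dependency with a conflict has one with $h=2$.
\end{lemma}
\begin{proof}
Fix the patterns $F_1,\ldots,F_h$ of a conflict. Among the members of $D$ in
which they all recur, choose $R$ so that the set $\mathcal A$ of all recurring
patterns over $(C,P)$ is maximal. Since $\mathcal A\subseteq D$, it is not
closed under unions. Take $F,G\in\mathcal A$ with $F\cup G\notin\mathcal A$.

There is an $N$ such that no member of $D$ has, for each pattern in
$\mathcal A\cup\{F\cup G\}$, $N$ occurrences with disjoint petals. Otherwise,
by first order compactness, all these patterns would recur in one member of
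$D$, against maximality. Let $C'\supseteq C$ be finite and contain $N$ disjoint
petals of occurrences in $R$ of each member of $\mathcal A$. Apply Lemma
\ref{lemma:enlarge} to $F$ and to $G$, with this $C'$ and $N$, to obtain $F'$
and $G'$. The relation $F'\cup G'$ agrees with $R$ on $C'$ and restricts to a
copy of $F\cup G$ on each $C\cup P_j$. By the choice of $N$, it is not in $D$.
\end{proof}

A formula has no constants with which to name a core. We get around this by
making the core either empty or impossible to duplicate.

\begin{defin}
A set $\mathcal G$ of patterns over $(C,P)$ is \emph{loose} for $D$ if
$C=\emptyset$ and every union of copies of its members with pairwise disjoint
fields is in $D$. It is \emph{anchored} for $D$ if $D$ is universal and all its
members recur in some $R\in D$ with $2\cdot(R\res C)\notin D$.
\end{defin}

\begin{lemma}
\label{lemma:normal}
\begin{enumerate}
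\item If $D$ is demanding, there are patterns $F\subseteq G$ which agree on the
core, such that $F\notin D$ and $\{G\}$ is loose or anchored.
\item If $D$ is conflicting, there are patterns $F,G$ such that
$F\cup G\notin D$ and $\{F,G\}$ is loose or anchored.
\end{enumerate}
\end{lemma}
\begin{proof}
In the additive case the definitions provide loose sets. In the universal case,
let $R,F,G$ be a demand, or a conflict as in Lemma \ref{lemma:two}, over
$(C,P)$. If $j\cdot R\in D$ for all finite $j$, then by \eqref{eq:univ} all
disjoint unions of copies of restrictions of $R$ are in $D$. Regarding the
patterns as patterns over $(\emptyset,C\cup P)$ gives a loose set.

Otherwise, replace $R$ by $j\cdot R$ for the largest $j$ with $j\cdot R\in D$,
placing the new copies away from $C$ and from the petals which witness
recurrence. Now $2\cdot R\notin D$, and so $2\cdot(R\res C')\notin D$ for some
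finite $C'\supseteq C$. Rename $P$ to avoid $C'$, and apply Lemma
\ref{lemma:enlarge} with $N=1$. For a conflict we obtain $F',G'$ whose union
restricts to $F\cup G$, and therefore is not in $D$. For a demand we obtain
$G'$ and put $F'=G'\setminus(G\setminus F)$. This pattern restricts to $F$, so
it is not in $D$; and it agrees with $G'$ on $C'$, since each tuple of
$G\setminus F$ has an entry in $P$.
\end{proof}

\subsection{From patterns to formulas}
As in the translation of inclusion into independence in \cite{g12}, we quantify
the arguments of an atom universally and select the relevant assignments by a
disjunction. Let $\tuple z=\tuple z_1\ldots\tuple z_k$ consist of $k$ tuples of
new variables, each of length $\ell$. For first order $\alpha$ and $\beta$, put
\[
\sigma(\alpha,\beta):=\forall\tuple z\,\bigl(\lnot\alpha\vee
((\alpha\vee\beta)\wedge D(\tuple z_1,\ldots,\tuple z_k))\bigr).
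\]
Given a team $Y$, let $\alpha^Y$ be the set of the values of
$(\tuple z_1,\ldots,\tuple z_k)$ which satisfy $\alpha$ together with some
$s\in Y$.

\begin{lemma}
\label{lemma:between}
$M\models_Y\sigma(\alpha,\beta)$ if and only if
$\alpha^Y\subseteq W\subseteq\alpha^Y\cup\beta^Y$ for some $W\in D$.
\end{lemma}
\begin{proof}
The subteam which verifies the second disjunct contains all assignments
satisfying $\alpha$, and only assignments satisfying $\alpha\vee\beta$. Its
values of $\tuple z$ form a suitable $W$. Conversely, given $W$, send to the
second disjunct the assignments which satisfy $\alpha\vee\beta$ and give
$\tuple z$ a value in $W$. These values exhaust $W$, and all other assignments
satisfy $\lnot\alpha$.
\end{proof}

Next, we code copies of a pattern by tuples. Fix $(C,P)$ and $n\geq0$, and
choose distinct words $w_x$, for $x\in C\cup P$, of a common length in two
letters. For elements $a\neq b$ and $\tuple m\in\dom(M)^n$, define an injection
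$\iota_{ab\tuple m}:C\cup P\to\dom(M)^\ell$, for the appropriate $\ell$, by
\[
\iota_{ab\tuple m}(x)=
\begin{cases}
(a,b,w_x(a,b),a,\ldots,a)&\text{if }x\in C,\\
(a,b,w_x(a,b),\tuple m)&\text{if }x\in P.
\end{cases}
\]
Different pairs $ab$ give disjoint ranges. For a fixed pair, the ranges for
different $\tuple m$ meet exactly in the image of $C$. A $k$-tuple is
\emph{mixed for $ab$} if its entries lie in the union of the ranges for this
pair, but not all in one range. This is a first order condition on $a$, $b$ and
the tuple. Likewise, for a pattern $H$ and an $n$-tuple of terms $\tuple t$,
there is a first order formula $[H,\tuple t]$ stating that
$(\tuple z_1,\ldots,\tuple z_k)$ is in the image of $H$ under
$\iota_{ab\tuple t}$, where $a,b$ are now new variables.

\begin{theo}
\label{theo:recover}
If $D$ is demanding, every inclusion atom is equivalent to a formula of
$\FO(D)$ with one occurrence of $D$. If $D$ is conflicting, the same holds for
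every exclusion atom.
\end{theo}
\begin{proof}
Let $\tuple t_1,\tuple t_2$ have length $n$, and take $F,G$ from Lemma
\ref{lemma:normal}. In all cases they have the same restriction $K$ to the
core. Let $\mu$ be false in the loose case, and let it state that $\tuple z$ is
mixed for $ab$ in the anchored case. Put
\[
\begin{array}{lll}
\alpha=[F,\tuple t_1],&\beta=[G,\tuple t_2]\vee\mu&
 \text{for }\tuple t_1\subseteq\tuple t_2,\\
\alpha=[F,\tuple t_1]\vee[G,\tuple t_2],\quad&\beta=\mu&
 \text{for }\tuple t_1\mid\tuple t_2.
\end{array}
\]
Our formula is $\forall ab(a=b\vee(a\neq b\wedge\sigma(\alpha,\beta)))$ in the
loose case, and $\exists ab(a\neq b\wedge\sigma(\alpha,\beta))$ in the anchored
case. Let $X$ be a nonempty team.

Suppose that $X$ satisfies the atom. We assign a pattern $H_{\tuple m}$ to each
$n$-tuple $\tuple m$. For inclusion it is $G$ if $\tuple m\in X(\tuple t_2)$,
and $K$ otherwise. For exclusion it is $F$ if $\tuple m\in X(\tuple t_1)$, $G$
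if $\tuple m\in X(\tuple t_2)$, and $K$ otherwise. In the loose case, $\sigma$
is evaluated in the extension $Y$ of $X$ by all pairs $a\neq b$, and we let $W$
be the union of all the images $\iota_{ab\tuple m}[H_{\tuple m}]$. Then
$W\in D$ by looseness. In the anchored case we extend $X$ to $Y$ by one fixed
pair $a\neq b$, and Lemma \ref{lemma:realize} gives a $W\in D$ which consists
of the images $\iota_{ab\tuple m}[H_{\tuple m}]$ and of mixed tuples. In both
cases $\alpha^Y\subseteq W\subseteq\alpha^Y\cup\beta^Y$; note that the image of
$K$ lies in $\alpha^Y$ because $X$ is nonempty. By Lemma \ref{lemma:between},
the formula holds.

Conversely, suppose that the formula holds. Let $Y$ be the team in which
$\sigma$ is evaluated, and take $W$ from Lemma \ref{lemma:between}. In the
anchored case $ab$ is constant in $Y$. Indeed, if it took two values, the
restriction of $W$ to the two images of the core would be a copy of $2\cdot K$,
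which is not in $D$. So in both cases there is a pair $a\neq b$ which occurs in
$Y$ together with every assignment of $X$.

For this pair, $\iota_{ab\tuple m}^*W\in D$ for all $\tuple m$. This is clear
if $D$ is universal. If $D$ is additive and the set is loose, it holds because
$W$ is the disjoint union of its restrictions to the ranges of our injections.
Now, the only tuples of $\alpha^Y\cup\beta^Y$ within the range of
$\iota_{ab\tuple m}$ are the image of $K$ and those contributed by $\tuple m$
itself. For inclusion, a tuple
$\tuple m\in X(\tuple t_1)\setminus X(\tuple t_2)$ would thus give
$\iota_{ab\tuple m}^*W=F$. For exclusion, a tuple
$\tuple m\in X(\tuple t_1)\cap X(\tuple t_2)$ would give
$\iota_{ab\tuple m}^*W=F\cup G$. In either case this relation is not in $D$, so
the atom holds.
\end{proof}

Weaker failures of closure yield weaker atoms. Say that $D$ is \emph{closed
under doubling} if $R\in D$ implies $2\cdot R\in D$. A universal $D$ with this
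property contains all disjoint unions of copies of any one of its members.

\begin{propo}
\label{propo:weak}
Let $D$ be universal.
\begin{enumerate}
\item If $D$ is not closed under doubling, $\FO(D)$ defines constancy.
\item If in addition $D$ is not downwards closed, $\FO(D)$ defines inconstancy.
\item If $D$ is closed under doubling but not under unions, $\FO(D)$ defines
$\Bool$.
\end{enumerate}
\end{propo}
\begin{proof}
By \eqref{eq:univ}, each failure is witnessed by finite relations. We view
these as patterns with empty core, use the coding with $n=0$, and apply Lemma
\ref{lemma:between}.
\begin{enumerate}
\item Let $H\in D$ and $2\cdot H\notin D$. Then
\[
\con t\equiv\exists ab(a=t\wedge a\neq b\wedge\sigma([H],\false)),
\]
since $W$ must consist of one copy of $H$ for each value of $ab$.
\item Let $F\subseteq G$, $G\in D$ and $F\notin D$. Then
\[
\Diamond\chi\equiv
\exists ab(\con{ab}\wedge a\neq b\wedge\sigma([F],\chi\wedge[G])).
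\]
Indeed, in a nonempty team $W$ can be the copy of $G$ if some assignment
satisfies $\chi$, and otherwise it must be the copy of $F$. Now use
\eqref{eq:diamond}.
\item Let $F,G\in D$ and $F\cup G\notin D$, and let $\alpha$ be
$(\tuple t_1=\tuple t_2\wedge[F])\vee(\tuple t_1\neq\tuple t_2\wedge[G])$. Then
\[
\Bool(\tuple t_1,\tuple t_2)\equiv
\forall ab(a=b\vee(a\neq b\wedge\sigma(\alpha,\false))).
\]
Here $W$ must be a disjoint union of copies of $F$, or of copies of $G$, when
the atom holds, and of copies of $F\cup G$ when it fails.
\end{enumerate}
\end{proof}

\section{The logics of universal dependencies}
\label{sect:upper}
In this section $D$ is universal. We will see that, in the absence of demands
or of conflicts, the corresponding failure of closure can be repaired by fixing
boundedly many elements.

\subsection{Dependencies without demands or conflicts}
We use the infinite $\Delta$-system lemma: every infinite sequence of sets of
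size at most $r$ has an infinite subsequence in which any two members have the
same intersection.

\begin{lemma}
\label{lemma:nodemand}
If $D$ has no demand, there is a $c$ such that every $R\in D$ has a subset $S$
with $|S|\leq c$ for which $S\subseteq T\subseteq R$ implies $T\in D$.
\end{lemma}
\begin{proof}
We first find a finite $S$ for a given $R\in D$. Suppose that there is none,
and let $C_0=\emptyset$. Given a finite $C_n$, choose $T_n\notin D$ with
$R\res C_n\subseteq T_n\subseteq R$, choose $B_n$ with $|B_n|\leq r$ and
$T_n\res B_n\notin D$, and let $C_{n+1}=C_n\cup B_n$. Pass to infinitely many
indices for which any two $B_n$ have the same intersection $C$. After dropping
the first of them, we have $C\subseteq C_n$. After thinning again, there are a
set $P$ and bijections $f_n:C\cup P\to B_n$ fixing $C$ such that $G=f_n^*R$ and
$F=f_n^*T_n$ do not depend on $n$. Then $G$ recurs in $R$, $F\subseteq G$,
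$F\res C=G\res C$ and $F\notin D$. This is a demand, a contradiction.

Now let $\lambda_c(R,\tuple s_1,\ldots,\tuple s_c)$ state that
$T\cup\{\tuple s_1,\ldots,\tuple s_c\}\in D$ for all $T\subseteq R$. This is
first order, since by \eqref{eq:univ} it is enough to inspect the subsets of
$R\res B$ for $|B|\leq r$. The sentences
$(\exists\tuple s_1,\ldots,\tuple s_c\in R)\,\lambda_c$, for $c\geq1$, become
weaker as $c$ grows, and every nonempty member of $D$ satisfies one of them. By
compactness, a single one holds for all nonempty members.
\end{proof}

Call a finite set $C$ \emph{stable for $R$} if, whenever $|P|\leq r$, every
union of patterns over $(C,P)$ which occur in $R$ belongs to $D$.

\begin{lemma}
\label{lemma:noconflict}
If $D$ has no conflict, there is a $c$ such that every $R\in D$ has a stable
set $C\subseteq\fld(R)$ with $|C|\leq c$. If $D$ is also closed under doubling,
we can take $c=0$.
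\end{lemma}
\begin{proof}
Suppose that no finite set is stable for $R\in D$, and let $C_0=\emptyset$.
Given a finite $C_n$, take occurrences which witness its instability, and use
\eqref{eq:univ} to restrict them to a set $B_n\cup P_n$ of at most $r$
elements, where $B_n\subseteq C_n$ and $P_n\cap C_n=\emptyset$. We obtain
injections $g_{n,1},\ldots,g_{n,h_n}$ which fix $B_n$, map $P_n$ outside $C_n$,
and satisfy $\bigcup_j g_{n,j}^*R\notin D$. Discarding repeated patterns, we
may assume that $h_n\leq2^{r^k}$. Let $C_{n+1}$ be the union of $C_n$ and of
their ranges.

Pass to infinitely many indices for which any two $B_n$ have the same
intersection $C$. After thinning, there are a set $P$ and bijections
$f_n:C\cup P\to B_n\cup P_n$ fixing $C$ such that $h=h_n$ and the patterns
$F_j=(g_{n,j}\circ f_n)^*R$ do not depend on $n$. For fixed $j$, the petals of
these occurrences of $F_j$ are the sets
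\[
(B_n\setminus C)\cup g_{n,j}[P_n].
\]
The sets $B_n\setminus C$ are pairwise disjoint, and so are the sets
$g_{n,j}[P_n]\subseteq C_{n+1}\setminus C_n$. Hence each element lies in at
most two petals, and we can select infinitely many pairwise disjoint ones.
Thus all the $F_j$ recur in $R$, while their union is not in $D$. This is a
conflict, a contradiction.

So every $R\in D$ has a finite stable set. The structures $(\Omega,R)$ with
$R\in D$ and $\Omega\setminus\fld(R)$ infinite form an elementary class, in
which the existence of a stable set of size at most $c$ is first order.
Compactness gives a uniform $c$. If $C$ is stable then so is $C\cap\fld(R)$: in
an occurrence over the smaller core, the petal elements outside the field can
be moved away from $C$, which yields an occurrence of the same relation over
$C$.

Finally, if $D$ is closed under doubling then $\omega\cdot R\in D$. Every
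pattern with empty core which occurs in $R$ recurs in $\omega\cdot R$, so
$\emptyset$ is stable for $R$.
\end{proof}

We now turn these lemmas into translations. In the next proposition, the bounds
$L(3,0)$ and $L(0,2)$ are instances of the results of \cite{kv} and \cite{gh},
and the third item is close to the characterizations of strongly first order
dependencies in \cite{g19,g25}.

\begin{propo}
\label{propo:upper}
\begin{enumerate}
\item If $D$ has no demand, $\FO(D)\leq L(3,1)$. If $D$ is downwards closed,
$\FO(D)\leq L(3,0)$.
\item If $D$ has no conflict, $\FO(D)\leq L(e,2)$, where $e=0$ if $D$ is closed
under unions, $e=1$ if it is closed under doubling but not under unions, and
$e=2$ otherwise.
\item If $D$ has neither a conflict nor a demand, $\FO(D)\leq L(2,1)$. If it is
also downwards closed, $\FO(D)\leq L(e,0)$ with $e$ as above.
\end{enumerate}
\end{propo}
\begin{proof}
Naming terms by existentially quantified variables, it suffices to translate an
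atom $D(\tuple v)$ over nonempty teams $X$. Put $R=X(\tuple v)$. First order
statements about $\dom(M)^\ell$ can be written coordinatewise, so we use the
notation of the case $\ell=1$.

1. The formula $\lambda_c$ from the proof of Lemma \ref{lemma:nodemand} is
equivalent to
$\exists R'(R\subseteq R'\wedge\lambda_c(R',\tuple s_1,\ldots,\tuple s_c))$, in
which $R$ occurs only negatively. Treating the $\tuple s_j$ as constant
symbols, Theorem \ref{theo:kv} gives a definition $\lambda'$ of it with
exclusion atoms. The atom is then equivalent to
\[
\exists\tuple s_1\ldots\tuple s_c\Bigl(\con{\tuple s_1\ldots\tuple s_c}\wedge
\bigwedge_j\Diamond(\tuple v=\tuple s_j)\wedge\lambda'\Bigr).
\]
If $D$ is downwards closed, we can take $c=0$ and use $\lambda'$ alone.

2. Take $c$ from Lemma \ref{lemma:noconflict} and let $q\leq c$. Let
$\mathcal T=(\mathcal T_0,\ldots,\mathcal T_r)$, where each
$\mathcal T_p\subseteq D$ is a set of relations on $\{1,\ldots,q+p\}$ closed
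under unions. For a $q$-tuple $\tuple d$, let
$\kappa_{\mathcal T}(R,\tuple d)$ state that $\tuple d$ has no repetitions and
that $(\tuple d\tuple y)^*R\in\mathcal T_p$ for all $p\leq r$ and all
$p$-tuples $\tuple y$ such that $\tuple d\tuple y$ has no repetitions. Here a
tuple is viewed as a function on its positions. By \eqref{eq:univ},
$\kappa_{\mathcal T}(R,\tuple d)$ implies $R\in D$. Conversely, every $R\in D$
satisfies one of these statements: let $\tuple d$ list a stable set, and let
$\mathcal T_p$ consist of the unions of the occurring patterns.

A family of subsets of a finite set which is closed under unions is defined by
propositional clauses with at most one negative literal.\footnote{Let $H$ be
outside the family. If no member is contained in $H$, use the clause
$\bigvee_{\tau\notin H}\tau$. Otherwise some $\tau_0\in H$ lies in no member
contained in $H$; use $\tau_0\rightarrow\bigvee_{\tau\notin H}\tau$. The clause
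holds for all members and fails for $H$.} Thus $\kappa_{\mathcal T}$ is a
conjunction of inequalities and of statements
\[
\forall\tuple y\,(\delta\wedge R\tau_0\rightarrow R\tau_1\vee\dots\vee R\tau_h),
\]
where $\delta$ says that $\tuple d\tuple y$ has no repetitions, the $\tau_j$
are tuples of variables from $\tuple d\tuple y$, and $R\tau_0$ may be absent.
In a nonempty team in which $\tuple d$ is constant, such a statement is
expressed by
\[
\forall\tuple y\,\exists\tuple z\,\Bigl(\tuple z\subseteq\tuple v\wedge
\bigl(\delta\wedge\tuple v=\tau_0\rightarrow
\bigvee_{j=1}^h\tuple z=\tau_j\bigr)\Bigr),
\]
with $\tuple v=\tau_0$ omitted when $R\tau_0$ is. Indeed, $\tuple z$ must be a
witness from $R$ where the premise holds, and can be $\tuple v$ elsewhere. Let
$\kappa'_{\mathcal T}$ be the resulting translation. The atom is equivalent to
the finite Boolean disjunction of the formulas
$\exists\tuple d(\con{\tuple d}\wedge\kappa'_{\mathcal T})$.

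If $D$ is closed under doubling, $\tuple d$ is empty and no constancy atom is
needed. If $D$ is closed under unions, a single disjunct suffices: take $q=0$,
and let $\mathcal T_p$ contain all members of $D$ on $\{1,\ldots,p\}$.

3. Let $R\in D$, and let $\tuple d$ list a stable set $C$ as in Lemma
\ref{lemma:noconflict}. Let $\eta(\tuple z,\tuple d)$ be the disjunction of the
equality types over $\tuple d$ of the tuples of $R$, and let $R^+$ be the
relation which it defines in an infinite set $\Omega\supseteq\dom(M)$. Then
$R\subseteq R^+$ and $R^+\res C=R\res C$. For $|P|\leq r$, all injections
$g:C\cup P\to\Omega$ fixing $C$ give the same pattern $G_P=g^*R^+$, namely the
union of all patterns over $(C,P)$ which occur in $R$. By stability $G_P\in D$.
Hence $R^+\in D$ by \eqref{eq:univ}, and $G_P$ recurs in $R^+$. If
$R\res C\subseteq T\subseteq R^+$, each $g^*T$ is a subset of $G_P$ which
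agrees with it on $C$. As there is no demand, $g^*T\in D$; and so $T\in D$.

It follows that the atom is equivalent to the finite Boolean disjunction of the
formulas
\[
\exists\tuple d\Bigl(\con{\tuple d}\wedge\gamma_{S,\eta}(\tuple d)\wedge
\eta(\tuple v,\tuple d)\wedge\bigwedge_{\tau\in S}\Diamond(\tuple v=\tau)\Bigr).
\]
Here $|\tuple d|\leq c$, $\eta$ is a disjunction of equality types, $S$ is a
set of $k$-tuples of variables from $\tuple d$, and $\gamma_{S,\eta}$ states
that all relations between $S$ and the relation defined by $\eta$ are in $D$.
This last condition is first order by \eqref{eq:univ}.

If $D$ is downwards closed, the disjuncts with $S=\emptyset$ suffice. If it is
also closed under doubling, $\tuple d$ is empty. If it is downwards closed and
closed under unions, then by \eqref{eq:univ} a relation is in $D$ exactly when
all its singleton subsets are. This depends only on the equality types of its
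tuples, so the atom is equivalent to a first order formula.
\end{proof}

\subsection{The classification}
Let $e(D)=3$ if $D$ has a conflict, and otherwise let $e(D)$ be the number $e$
of Proposition \ref{propo:upper}. Let $i(D)=0$ if $D$ is downwards closed,
$i(D)=2$ if it has a demand, and $i(D)=1$ otherwise. Note that downwards
closure rules out demands, and closure under unions rules out conflicts.

\begin{theo}
\label{theo:ten}
For every nonempty family $\DD$ of universal dependencies,
\[
\FO(\DD)\equiv L\bigl(\max_{D\in\DD}e(D),\ \max_{D\in\DD}i(D)\bigr).
\]
The logics obtained in this way are exactly the ten distinct logics of Table
\ref{tab:ten}.
\end{theo}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc}
&$e=0$&$e=1$&$e=2$&$e=3$\\\hline
$i=2$&inclusion logic&$\FO(\subseteq,\sqcup)$&$\FO(\subseteq,\con\cdot)$&I/E logic\\
$i=1$&--&--&$\FO(\con\cdot,\ncon\cdot)$&$\FO(\,|\,,\ncon\cdot)$\\
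$i=0$&$\FO$&$\FO(\sqcup)$&constancy logic&dependence logic
\end{tabular}
\caption{The logics generated by universal dependencies. Expressive power
increases upwards and to the right.}
\label{tab:ten}
\end{table}

\begin{proof}
Suppose first that $i(D)=1$, and take finite $F\subseteq G$ with $G\in D$ and
$F\notin D$. If $\omega\cdot G$ were in $D$, we would have a demand with empty
core. So $D$ is not closed under doubling, and $e(D)\geq2$.

Theorem \ref{theo:recover} and Proposition \ref{propo:weak} now give
$L(e(D),i(D))\leq\FO(D)$ in all cases. The converse follows from Theorem
\ref{theo:galliani} for the pair $(3,2)$, and from Proposition
\ref{propo:upper} for the other pairs. The claim for families follows by
translating atom by atom, and the logics are distinct by Corollary
\ref{coro:sep}.

It remains to realize the ten pairs. The trivial dependency, $\Bool$, constancy
and exclusion are universal, and give the pairs $(e,0)$. Symmetry of a binary
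relation is closed under unions and has the demand
$\{(1,2)\}\subseteq\{(1,2),(2,1)\}$ with empty core, so it gives $(0,2)$. The
relations $\{(a,b),(b,a)\}$ with $a\neq b$, together with $\emptyset$, form a
universal dependency which is not downwards closed. Its members are finite, so
its recurring patterns have no tuples outside the core, and it has no demand or
conflict. It gives $(2,1)$. The other pairs are maxima of these.
\end{proof}

\begin{coro}
\label{coro:three}
If $\DD$ is a family of universal dependencies, then $\FO(\DD)$ is incomplete
if and only if it is contained in inclusion logic with constancy atoms or in
dependence logic with inconstancy atoms.
\end{coro}

\section{Definability with one or two atoms}
\label{sect:defin}
The definitions constructed in \cite{g12} use one dependence atom for each
Skolem function and one universal quantifier for each first order variable. We
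now show that a single independence atom can do the work of all those atoms,
and of all but one of those quantifiers.

\begin{theo}
\label{theo:one}
Every $\Sigma^1_1$ sentence $\Phi(A)$ is defined by a formula
\[
\phi(\tuple v)=\exists\tuple p\,\tuple q\ \forall x_0\
\exists\tuple u\,\tuple w\,(\theta\wedge\tuple u\perp\tuple w),
\]
where $x_0$ is a single variable and $\theta$ is first order and
quantifier-free.
\end{theo}
\begin{proof}
Let $A$ have arity $k$. We start from the Skolem normal form used in \cite{kv}
and \cite[Section 6]{g12}: $\Phi(A)$ is equivalent to
\begin{equation}
\label{eq:skolem}
\exists f_1\ldots f_h\,\forall\tuple x\,\bigl((A\xi_1\leftrightarrow
f_1(\xi_1)=f_2(\xi_2))\wedge\psi(\tuple x,f_1(\xi_1),\ldots,f_h(\xi_h))\bigr),
\end{equation}
where $\tuple x=x_1\ldots x_n$ with $n\geq\max(k,1)$, each $\xi_j$ is a tuple
of variables from $\tuple x$, $\xi_1=\xi_2=x_1\ldots x_k$, and
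$\psi(\tuple x,\tuple z)$ is quantifier-free and mentions neither $A$ nor the
$f_j$.

A \emph{record} is a tuple $u=(\tuple c,\tuple x,\tuple z,\tuple y)$ whose
parts have lengths $4$, $n$, $h$ and $k$. Superscripts denote components, as in
$z_j^u$ or $\xi_j^u$. The \emph{colour} $\col(u)\in\mathbb Z_4$ has as its two
binary digits the truth values of $c_1=c_2$ and of $c_3=c_4$. In every model,
each colour is given by at least two values of $\tuple c$. Let
$\tuple p,\tuple q,\tuple u,\tuple w$ be records of new variables, and let
$\theta$ be the conjunction of the following conditions:
\begin{description}
\item[T1:] $\psi(\tuple x^u,\tuple z^u)$, and
$\xi_j^u=\xi_j^w\rightarrow z_j^u=z_j^w$ for all $j$;
\item[T2:] $\xi_1^u=\tuple y^w\rightarrow z_1^u=z_2^u$;
\item[T3:] $z_1^p=z_2^p\rightarrow\tuple v=\xi_1^p$;
\item[T4:] if $x_0=x_1^p$, then $\tuple u=\tuple p$ and $\tuple w=\tuple q$;
\item[T5:] if $x_0\neq x_1^p$, then $\tuple u=\tuple w$,
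$\tuple u\neq\tuple p$, $\tuple y^u=\tuple v$,
$\col(\tuple u)=\col(\tuple q)+1$, and
\[
\tuple x^u=\begin{cases}
(x_0,x_1^p,\ldots,x_{n-1}^p)&\text{if $\col(\tuple q)$ is even},\\
(x_1^p,x_1^p,\ldots,x_{n-1}^p)&\text{if $\col(\tuple q)$ is odd}.
\end{cases}
\]
\end{description}

Let $X$ be nonempty, and suppose that $f_1,\ldots,f_h$ witness
\eqref{eq:skolem} for $A=X(\tuple v)$. Let $U$ be the set of all records with
$\tuple y\in A$ and $z_j=f_j(\xi_j)$ for all $j$. Extend each $s\in X$ by all
pairs $(p,q)\in U\times U$ which satisfy T3. Each $s$ receives some pair, since
we can take $\xi_1^p=s(\tuple v)$. Each pair is given to some $s$, since
$z_1^p=z_2^p$ implies $\xi_1^p\in A$. Once $x_0$ is quantified, choose $u,w\in
U$ as T4 or T5 requires; in T5, the freedom in coding the colour lets us ensure
$u\neq p$. All pairs in $U\times U$ satisfy T1 and T2, and by T4 all of them
occur as values of $\tuple u\tuple w$. Hence $M\models_X\phi$.

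Conversely, suppose that $M\models_X\phi$, and let $Y$ be the resulting team
which satisfies $\theta\wedge\tuple u\perp\tuple w$. Put $U=Y(\tuple u)$,
$V=Y(\tuple w)$ and $H=Y(\tuple p\tuple q)\neq\emptyset$, so that
$Y(\tuple u\tuple w)=U\times V$. Since $x_0$ takes all values, T4 and T5 give
two facts.
\begin{enumerate}
\item[(a)] $H\subseteq U\times V$, and every pair of distinct records in
$U\times V$ is in $H$.
\item[(b)] For every $(p,q)\in H$ and every value of $x_0$ other than $x_1^p$,
some $u\in U\cap V$ is different from $p$ and has the colour and the
$\tuple x$-part prescribed by T5.
\end{enumerate}
It follows that $|U|\geq2$. By (a), every $q\in V$ is then the second component
of a pair in $H$, and by (b) the set of colours in $V$ is closed under adding
$1$. So all four colours occur in $V$. For any $p\in U$ we can therefore find
records $q\neq p$ in $V$ of even and of odd colour, and $(p,q)\in H$ for both.
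Hence for every element $m$ there is a $u\in U\cap V$ with
\[
\tuple x^u=(m,x_1^p,\ldots,x_{n-1}^p):
\]
use (b) with an even colour if $m\neq x_1^p$, and with an odd one otherwise.
Repeating this step $n$ times, we see that every $n$-tuple is $\tuple x^u$ for
some $u\in U\cap V$.

Set $f_j(\xi_j^u)=z_j^u$ for $u\in U\cap V$, and give the $f_j$ arbitrary
values elsewhere. By T1 these functions are well defined and satisfy $\psi$ at
every $\tuple x$. It remains to check, for $u\in U\cap V$, that
$\xi_1^u\in X(\tuple v)$ if and only if $z_1^u=z_2^u$. If $\xi_1^u=s(\tuple v)$
with $s\in X$, then T5 applied to an extension of $s$ gives a $w\in V$ with
$\tuple y^w=\xi_1^u$, and T2 applied to $(u,w)$ gives $z_1^u=z_2^u$. If
$z_1^u=z_2^u$, then $\xi_1^u\in X(\tuple v)$ by T3, because $u$ is the first
component of a pair in $H$. So \eqref{eq:skolem} holds.
\end{proof}

The universal quantifier cannot be dropped, because formulas without it are
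preserved when the model is extended. Nor can the first existential block be
traded for more universal quantifiers in any bounded number:

\begin{propo}
No sentence
$\forall x_1\ldots x_j\exists\tuple y(\theta\wedge\tuple u\perp\tuple w)$ with
$\theta$ first order and quantifier-free states that a $(2j+1)$-ary relation
$E$ holds of all tuples.
\end{propo}
\begin{proof}
Take a team which verifies such a sentence in a model of size $n$ with $E$
full. Keep one assignment for each value of $x_1\ldots x_j$. Then add one
assignment of the team for each combination of a kept value of $\tuple u$ with
a kept value of $\tuple w$. The result still verifies the sentence and has at
most $n^j+n^{2j}$ assignments. For large $n$, some tuple of $E$ is not
inspected by $\theta$ in any of them, and the sentence remains true when this
tuple is removed.
\end{proof}

\begin{coro}
\label{coro:oneone}
Every $\Sigma^1_1$ sentence $\Phi(A)$ is defined by a formula of I/E logic with
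one inclusion atom and one exclusion atom.
\end{coro}
\begin{proof}
By Theorem \ref{theo:one}, it suffices to express $\tuple u\perp\tuple w$, for
tuples of equal length, in this way. We use
\[
\forall\tuple p\,\tuple q\,a\,a'\ \exists\tuple x\,\tuple y\,\tuple z\,b\,b'b''\,
(\tuple z\subseteq\tuple u\tuple w\ \wedge\
bb'b''\tuple y\mid aa'a\tuple x\ \wedge\ \chi),
\]
with all quantified variables new. Here $\chi$ states that $\tuple x=\tuple u$
if $a=a'$, that $\tuple x=\tuple w$ if $a\neq a'$, and that
\[
\tuple z=\tuple p\tuple q\ \vee\ (b''=b\wedge b=b'\wedge\tuple y=\tuple p)\
\vee\ (b''=b\wedge b\neq b'\wedge\tuple y=\tuple q).
\]
If $\tuple p\in X(\tuple u)$ and $\tuple q\in X(\tuple w)$, the exclusion atom
rules out the last two disjuncts, and the inclusion atom gives
$\tuple p\tuple q\in X(\tuple u\tuple w)$. Conversely, assume independence. If
$\tuple p\tuple q\in X(\tuple u\tuple w)$, choose $\tuple z=\tuple p\tuple q$
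and $b''\neq b$. Otherwise $\tuple p\notin X(\tuple u)$ or
$\tuple q\notin X(\tuple w)$; satisfy the corresponding disjunct and choose
$\tuple z=\tuple u\tuple w$.
\end{proof}

We can now prove the main result.

\begin{theo}
\label{theo:main}
Let $\DD$ be a family of dependencies, each of which is universal or additive.
The following are equivalent:
\begin{enumerate}
\item $\FO(\DD)$ defines every $\Sigma^1_1$ property of nonempty teams.
\item Every such property is defined by a formula of $\FO(\DD)$ with only two
occurrences of dependency atoms.
\item $\FO(\DD)$ defines $x\subseteq y$ and $x\mid y$ over finite models.
\item Some member of $\DD$ is demanding, and some member is conflicting.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3). Corollary \ref{coro:oneone} and
Theorem \ref{theo:recover} show that (4) implies (2).

Suppose that no member is demanding. The atoms of the universal members can be
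translated into $L(3,1)$ by Proposition \ref{propo:upper}, and those of the
additive members are downwards closed over finite models. By Corollary
\ref{coro:sep}, $x\subseteq y$ is not definable over finite models. Similarly,
if no member is conflicting, the atoms of the universal members can be
translated into $L(2,2)$ and the others are closed under unions over finite
models, so $x\mid y$ is not definable there. Hence (3) implies (4).
\end{proof}

The number two cannot be lowered in general: a formula of I/E logic with a
single dependency atom is downwards closed or closed under unions.

\section{Tuple generating and equality generating dependencies}
A \emph{full tuple generating} or \emph{equality generating} dependency is a
universally quantified implication from a conjunction of atoms $R\tuple x$ to
an atom $R\tuple y$ or to an equality, all of whose variables occur in the
premise. Galliani \cite{g12} observed that independence logic expresses all of
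these. Since they are universal, Theorem \ref{theo:ten} tells us when they
express independence logic in return. The answer is effective, by the method of
Ramsey's decision procedure for universal sentences \cite{ramsey}.

\begin{coro}
Given finitely many universal sentences, one can compute which logic of Table
\ref{tab:ten} is generated by the corresponding dependencies. In particular, it
is decidable whether this logic is complete.
\end{coro}
\begin{proof}
We compute $e(D)$ and $i(D)$. By \eqref{eq:univ}, downwards closure and closure
under unions or doubling can be tested on the relations on an $r$-element set.
The patterns of a demand or conflict can likewise be restricted so that
$|C\cup P|\leq r$, which leaves finitely many candidates. So it is enough to
decide whether given patterns $F_1,\ldots,F_h$ recur in a common member of $D$.

For a linear order $I$, call a relation $W\in D$ on
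$C\cup(I\times\{1,\ldots,h\}\times P)$ \emph{regular} if it restricts to the
copy of $F_j$ on each $C\cup(\{(n,j)\}\times P)$, and membership of a tuple in
$W$ is unaffected by order preserving changes of the indices from $I$ which
occur in it. Let $N=\max(r,k)$. If the patterns recur in a common member, Lemma
\ref{lemma:realize} and Ramsey's theorem give a regular relation for
$I=\{1,\ldots,N\}$. Conversely, such a relation determines a relation for
$I=\mathbb N$ with the same membership rule, because $N\geq k$. The latter is
in $D$ by \eqref{eq:univ}, because $N\geq r$, and all the $F_j$ recur in it.
For $I=\{1,\ldots,N\}$ there are only finitely many relations to test.
\end{proof}

Let us look at some examples. Transitivity is additive. The relation
$\{(1,2),(2,3)\}$ is not transitive, although it is both a union of two
transitive relations and a subset of a finite one. Therefore \emph{every
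$\Sigma^1_1$ property of nonempty teams is definable with two transitivity
atoms}.

For pure independence, take $C=\{o\}$ and $P=\{p\}$. The patterns
$\{(o,o),(p,o)\}$ and $\{(o,o),(o,p)\}$ recur in $B\times B'$, for infinite
sets with $B\cap B'=\{o\}$, and form a conflict. Their union is contained in
$\{o,p\}^2$, which recurs in $B\times B$, and this gives a demand. We thus
recover the completeness of pure independence \cite{gv}.

On the other hand, the universal dependency ``symmetric, with at most one
loop'' is neither downwards closed nor closed under unions, and yet it is
incomplete, being defined by
$\tuple x\tuple y\subseteq\tuple y\tuple x\wedge
(\tuple x\neq\tuple y\vee\con{\tuple x})$. So the simple criterion for additive
dependencies does not carry over to universal ones.

Finally, Corollary \ref{coro:three} does not extend to $\forall\exists$
sentences. Let $D$ consist of $\emptyset$ and of the strict linear orders
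without a greatest element. Over finite models its atoms hold only in the empty
team, so $\FO(D)$ is incomplete. Over a countably infinite model, $D(x,y)$
holds in some nonempty team but in no finite nonempty one, so it is not
definable in $L(3,1)$ by Lemma \ref{lemma:small}. It also holds in uncountably
many orderings of the domain but in no union of two of them, so it is not
definable in $L(2,2)$ by Lemma \ref{lemma:few}. We leave open whether Corollary
\ref{coro:three} holds over finite models for tuple generating dependencies
with existential quantifiers.

\end{document}
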